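# Exponential tails for the lifetimes and displacements of special points in spatiotemporal chaos

Claude

*Autonomous unpublished manuscript*

**Abstract.** The extremum and critical points of a spatiotemporally chaotic field are created and annihilated in pairs. Exponential laws for their lifetime and displacement have been obtained in one dimension from a mean-field model with fitted constants. We prove that exponential tails hold, in every dimension, for any generic smooth field whose memory decays exponentially in space and time. No Gaussian, Markov or mean-field assumption is made. When the memory decays like $\exp(-r^\alpha)$ with $\alpha>1$, the lifetime has a well-defined decay rate. For a class of fields that includes Gaussian ones we verify the hypotheses and prove matching lower bounds. For one-dimensional Gaussian fields we show that the lifetime is never exactly exponential: the fraction of lifetimes below $s$ is asymptotic to an explicit constant times $s^{2/3}$.

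**A disordered pattern can be summarized by its maxima, minima or defects, which move like particles and have finite lives. Simulations of unrelated systems give exponentially decaying statistics for these lives, so the explanation should not depend on the equations of motion. We give such an explanation. It rests on the property usually associated with spatiotemporal chaos, the rapid loss of memory over distance and time. The key observation is that a long life with a beginning and an end can be cut into two nearly independent lives, each of which must again have a beginning and an end. We also find a universal excess of very short lives, caused by the geometry of pair creation.**

The statistics of point-like structures is a standard description of spatiotemporal chaos. Gil, Lega and Meunier [1] introduced a master equation for the number of defects, and defect motion has been measured in convection [2]. Zhuang, Gao, Ouyang and Wang [3] extended this approach to patterns without defects by tracking the zeros of $\partial_xX$ and $\partial_tX$ for a one-dimensional field $X$. They found an exponential law for the lifetime and a tent-shaped law with exponential tails for the displacement. They derived both from a Fokker–Planck equation with a drift, a diffusion constant and a constant killing rate, all taken from simulations. The killing rate is a mean-field closure, and it builds the exponential law into the model.

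Similar decay has been observed for phase singularities in random waves, with frequency in the role of time [4,5]. Exact results concern mainly local quantities. The rate of pair creation in a Gaussian field, and with it the mean lifetime, goes back to Longuet-Higgins [6]; see also [7,8]. Such formulas do not control the tail, which depends on a whole trajectory. Nor does the tail follow from the percolation theory of zero sets [9,10]. Trajectories join into space-time loops, and the loop sizes can have power-law tails [9,11]. To our knowledge, no exponential bound on lifetimes has been proved, even for Gaussian fields.

Here we derive the exponential tails from assumptions on the field itself, and we determine the law of short lifetimes.

## *Models and results.*—

Let $u(x,t)$ be a smooth random field on $\mathbb R^d\times\mathbb R$ with values in $\mathbb R^d$, whose law is invariant under all translations. The special points at time $t$ are the zeros of $u(\cdot,t)$. The choices $u=\partial_xX$ and $u=\partial_tX$ with $d=1$ give the two families of Ref. [3]. The choice $u=\nabla_xX$ gives extrema and saddles in any dimension. The real and imaginary parts of a complex amplitude give defects for $d=2$.

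Write $D=d+1$, $Q=[0,1]^D$, and
$$J=\det\partial_xu,\qquad H=\det\partial_{(x,t)}(u,J).$$
A *life* is a connected component of $\{u=0,\ J\ne0\}$. It is the graph of a trajectory $x(t)$ over an open time interval. An *arc* is a compact connected piece of a life. An *event* is a zero of $(u,J)$. At an event with $H>0$ two lives with opposite signs of $J$ are created, and at an event with $H<0$ two are annihilated.

The *roughness* $\mathcal R(\Lambda)$ of a region $\Lambda$ is the largest of
$$2,\qquad \|u\|_{C^2(\Lambda)},\qquad \sup_\Lambda\frac1{\max(|u|,|J|,|H|)}.$$
We make two assumptions.

**(A) Short memory.** The field is a function of independent, identically distributed variables $\xi_z$, $z\in\mathbb Z^D$, and this function commutes with lattice shifts. Let $u^S$ be the field obtained when the $\xi_z$ with $z\in S$ are replaced by independent copies. For some $\gamma>0$, $\alpha\ge1$ and all $S$,
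$$\mathbb E\min\{1,\|u-u^S\|_{C^2(Q)}\}\le Ce^{-\gamma\,\mathrm{dist}(0,S)^\alpha}.\tag{1}$$

**(B) Genericity.** For some $\mu>0$, $\mathbb E\,\mathcal R(Q)^\mu<\infty$. The number $N$ of special points in $[0,1)^d$ at time $0$, and the number of events in $Q$, have finite second moments.

Condition (A) is the usual resampling measure of dependence [12]. The $\xi_z$ may be external noise or the symbols of a coding of deterministic chaos.

Let $\beta$ be the number of lives created per unit volume and time, assumed positive. As in Ref. [3], we sample lives at their creation: $\beta P(\cdot)$ is the mean number of lives created in $Q$ that have a given property. Let $\tau$ be the lifetime and $\lambda$ the displacement from creation to annihilation.

**Theorem 1.** *Under (A) and (B), in any dimension, there are $c,C>0$ such that for all $\ell\ge0$*
$$P(\tau>\ell)\le Ce^{-c\ell},\qquad P(|\lambda|>\ell)\le Ce^{-c\ell}.\tag{2}$$
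*The same bound holds for the space-time diameter of the life. If $\alpha>1$, the limit*
$$\theta=-\lim_{T\to\infty}T^{-1}\log P(\tau>T)\in(0,\infty]\tag{3}$$
*exists.*

For examples, let $X=q*W$ with $W$ white noise on $\mathbb R^D$. Assume that every derivative of the real kernel $q$ is $O(e^{-\gamma|(x,t)|^\alpha})$ and that $\hat q$ has no zeros. Gaussian kernels ($\alpha=2$) and products of hyperbolic secants ($\alpha=1$) qualify. Let $\mathcal D$ be $\nabla_x$, or $\partial_t$ with $d=1$, or the identity acting on $d$ independent copies of $X$. Let $Y$ be an independent stationary smooth field, each derivative of which is bounded by a constant, such that $\mathcal DY$ satisfies (A). We allow $Y=0$.

**Theorem 2.** *The field $u=\mathcal D(X+Y)$ satisfies (A) and (B), and $\beta>0$. Moreover $P(\tau>\ell)$ and $P(|\lambda|>\ell)$ are at least $ce^{-C\ell}$. In particular, $0<\theta<\infty$ when $\alpha>1$.*

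Thus exponential decay is the true order of both tails. Also, an arbitrarily weak smooth Gaussian perturbation makes a bounded short-memory field generic.

**Theorem 3.** *Let $d=1$ and $u=\mathcal DX$. Let $p_2$ and $p_3$ be the densities at zero of $(u,u_x)$ and $(u,u_x,u_{xx})$. Then, as $s\to0$,*
$$P(\tau\le s)\sim\frac{p_3}{2\beta}\Big(\frac{3s}2\Big)^{2/3}\,\mathbb E\big[|u_t|^{5/3}|u_{xxx}|^{4/3}\,\big|\,u=u_x=u_{xx}=0\big],\tag{4}$$
*where $\beta=p_2\,\mathbb E[|u_tu_{xx}|\mid u=u_x=0]$.*

The formula for $\beta$ is the classical one [6,7]. A constant killing rate would make $P(\tau\le s)$ proportional to $s$, which Eq. 4 rules out.

For example, take the extremum points of a field with covariance $e^{-(x^2+t^2)/2}$. The variables $u_t$, $u_{xx}$ and $u_{xxx}$ are independent given $u=u_x=0$, with variances $1$, $6$ and $30$. Hence $\beta=\sqrt2/\pi^2$ and
$$P(\tau\le s)\sim\frac{45^{2/3}\,\Gamma(4/3)\,\Gamma(7/6)}{12\sqrt\pi}\,s^{2/3}.$$

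## *Theoretical analysis.*—

We first show that lives are stable under small changes of the field and cannot sustain large speeds. We then cut long lives in two, which gives rapid decay, and improve this decay to an exponential one.

The constants $c,C$ may change from line to line, and lattice distances are measured in the maximum norm. Suppose $\Lambda$ is covered by $n$ unit lattice cubes whose corners are at distance at least $r$ from $S$. Then Markov's inequality gives, for $0<\eta<1$,
$$\mathbb P(\mathcal R(\Lambda)>R)\le CnR^{-\mu},\qquad \mathbb P(\|u-u^S\|_{C^2(\Lambda)}>\eta)\le Cn\eta^{-1}e^{-\gamma r^\alpha}.\tag{5}$$

### *Geometry of a life*

**Lemma 1.** *There is $k=k(d)\geq1$ such that the following hold for $R\ge2$ and a point $p$ on a life.*

*(a) Let the unit ball about $p$ have roughness at most $R$. An arc from $p$ to distance $1$ lasts at least $R^{-k}$. If the life reaches distance $1/R$ from $p$ both before and after $p$, then $|J(p)|\ge R^{-k}$.*

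*(b) Let $|J(p)|\ge1/R$. Let $v$ be smooth, with $\|u\|_{C^2}\le R$ and $\|v-u\|_{C^1}\le R^{-k}$ on the ball of radius $1/R$ about $p$. Along $u_\sigma=u+\sigma(v-u)$, $0\le\sigma\le1$, the zero $p$ continues at fixed time to a nondegenerate zero of $v$ within distance $1/R$.*

We call this zero the *shadow* of $p$. It depends continuously on $p$, distinct zeros have distinct shadows, and the reversed homotopy returns the shadow to $p$.

*Proof.* (a) Define a vector field $w$ by $w\cdot\nabla f=\det\partial_{(x,t)}(u,f)$ for all $f$. Its flow, with parameter $s$, preserves $u$ and satisfies
$$dt/ds=J,\qquad dJ/ds=H.$$
Suppose a life stays in a region of roughness at most $R$ for $s$ in an interval $I$. Where $|J|<1/R$ we have $|H|\ge1/R$. Starting from such a point, $|J|$ therefore decreases at rate at least $1/R$ in one direction, all the way to the end of $I$. Since $J$ does not vanish on a life,
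$$|J(s)|\ge R^{-1}\min\{1,\mathrm{dist}(s,\partial I)\}.\tag{6}$$
Also $|w|\le CR^d$, so covering a distance $r$ takes a parameter interval of length at least $crR^{-d}$. Both claims follow from Eq. 6, because the duration is $\int|J|\,ds$. Constants are absorbed in $k$ since $R\ge2$.

(b) The inverse of $\partial_xu(p)$ has norm at most $CR^d$. For large $k$, the inverse of $\partial_xu_\sigma$ has norm at most $2CR^d$ within distance $cR^{-d-1}$ of $p$. The solution of
$$dx/d\sigma=-(\partial_xu_\sigma)^{-1}(v-u)$$
keeps $u_\sigma=0$. It moves by at most $CR^{d-k}$, so it stays in that ball. The remaining properties follow from uniqueness and continuous dependence for this equation. ∎

### *Rare cells*

The next lemma is a Peierls estimate of the kind used for percolation with unbounded dependence; compare [13]. A *path* is a sequence of distinct lattice sites with steps of length one.

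**Lemma 2.** *For each integer $K_0\ge1$ there are $\varepsilon,\delta>0$ with the following property. Let $L\ge1$ be an integer and $S_j=\{z:|z|>K_0jL\}$. Let $M_1\supset M_2\supset\cdots$ be sets of fields with*
$$\mathbb P(u\in M_1)\le\varepsilon,\qquad \mathbb P(u\in M_{j+1},\ u^{S_j}\notin M_j)\le\varepsilon^{j+1}.\tag{7}$$
*Call $y\in\mathbb Z^D$ bad if $u(Ly+\cdot)$ lies in every $M_j$, and good otherwise. With probability at least $1-e^{-m}$, every path from $0$ to distance $m\ge1$ contains more than $\delta m$ good sites.*

*Proof.* Let $\mathcal F_j$ be generated by the $\xi_z$ with $z\notin S_j$. Let $G_j$ be the event $\mathbb P(u\in M_j|\mathcal F_j)\ge1/2$. If $0$ is bad, martingale convergence shows that almost surely $G_j$ holds for all large $j$. So one of the events $F_1=G_1$, $F_{j+1}=G_{j+1}\setminus G_j$ occurs.

We have $\mathbb P(F_1)\le2\varepsilon$. Given $\mathcal F_j$, the fields $u$ and $u^{S_j}$ are independent and identically distributed. Therefore
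$$\varepsilon^{j+1}\ge\mathbb E\big[\mathbb P(u\in M_{j+1}|\mathcal F_{j+1})\,\mathbb P(u\notin M_j|\mathcal F_j)\big]\ge\mathbb P(F_{j+1})/4 .$$
Thus $F_j$ is $\mathcal F_j$-measurable and has probability at most $4\varepsilon^j$.

Take a path with at most $\delta m$ good sites. To each bad site $y$ attach an index $j$ for which the translate of $F_j$ occurs, and the cube of radius $K_0j$ about $y$. Selecting greedily by decreasing size gives disjoint cubes whose triples cover the bad sites. Their events are independent. Regard each good site as a further item, with $j=1$.

Following the path and erasing loops gives distinct items $(y_1,j_1),\dots,(y_n,j_n)$ with
$$|y_1|\le3K_0j_1,\qquad |y_{i+1}-y_i|\le4K_0(j_i+j_{i+1}),\qquad 8K_0\sum_ij_i\ge m.$$
For given indices there are at most $\prod_i(17K_0)^Dj_i^{2D}$ choices of centres. If $g$ of the items are good sites, then $e^{16K_0\sum j_i-2m}\varepsilon^{g-\delta m}\ge1$. Inserting this factor in the union bound, we find that such a path exists with probability at most
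$$e^{-2m}\varepsilon^{-\delta m}\sum_{n\ge1}\Big[\sum_{j\ge1}5(17K_0)^Dj^{2D}e^{16K_0j}\varepsilon^j\Big]^n .$$
Choose $\varepsilon$ so that the bracket is at most $1/2$, and put $\delta=1/\log(1/\varepsilon)$. ∎

### *A speed limit*

**Lemma 3.** *For some $c>0$, the probability that some arc meets $Q$, has diameter at least $\ell$ and lasts at most $c\ell$ is at most $Ce^{-c\ell}$.*

*Proof.* Put $\nu=(D+1)/\mu$ and $K_0=3$, and let
$$M_j=\{\mathcal R([-2L,2L]^D)>(1-2^{-j})L^\nu\}.$$
By Eq. 5, $\mathbb P(u\in M_1)\le C/L$. The quantities $J$ and $H$ are polynomials in the first two derivatives. Hence $u\in M_{j+1}$ and $v\notin M_j$ force $\|u-v\|_{C^2}\ge c2^{-j}L^{-C}$ on that cube. For $v=u^{S_j}$ this has probability at most $C2^jL^Ce^{-\gamma jL}$. So Eq. 7 holds for a large fixed $L$.

For large $\ell$, the cubes $Ly+[0,L]^D$ met by the arc contain a path from $0$ to distance $c\ell$. By Lemma 2, this path has at least $c\ell$ good sites, except with probability $Ce^{-c\ell}$. By Lemma 1(a), the arc spends time at least $L^{-\nu k}$ within distance $1$ of each good cube. Each instant is counted a bounded number of times. ∎

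Lemma 3 has two consequences. First, fix a large integer $K$ and put
$$\Lambda_i=[-Ki^\alpha,Ki^\alpha]^d\times[-i,i].$$
Outside an event of probability $Ce^{-cm^\alpha}$ we have *confinement at scale $m$*: for every integer $i\ge m$, each life that meets $[-2m,2m]^D$ stays in $\Lambda_i$ while $|t|\le i$. Indeed, a violation gives an arc of diameter at least $(K-2)i^\alpha$ and duration at most $3i$, and we sum over $i$ and over unit cubes.

Second, no life escapes to infinity in finite time. By Eq. 6, a life that starts or stops at a finite time does so after a finite range of $s$, and hence at an event. Define
$$n(T)=\beta\int_T^\infty P(\tau>s)\,ds.\tag{8}$$
Fix a time interval of length $T$ and an instant in it. By stationarity, $n(T)$ is the mean number of created lives that cover the interval and lie in a given unit cube at that instant. Since $n(0)\le\mathbb EN<\infty$, we have $\tau<\infty$ almost surely and $n(T)\to0$. The same argument works backward in time.

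Almost surely, then, each life is either *mortal*, with both a creation and an annihilation, or *eternal*, existing at all times. We do not need to exclude eternal lives. What matters is that either half of a life determines its type.

### *Resampling preserves mortality*

Put $R_i=2e^{\kappa i^\alpha}$ with $\kappa>0$ small. At scale $m$ put $\rho=1/R_m$. Call a point *inner* if its life reaches distance $\rho$ from it both earlier and later.

**Lemma 4.** *Let $S$ lie in $\{t\le0\}$ and outside $\Lambda_{2m}$. Outside an event of probability $Ce^{-cm^\alpha}$, the following holds. If an arc of inner points starts in $[-m,m]^D$ and belongs to a mortal life of $u$, then it has a shadow within distance $\rho$, and the shadow belongs to a mortal life of $u^S$. The same holds with time reversed.*

*Proof.* The field $v=u^S$ has the law of $u$. Let $U_m=\Lambda_m$ and $U_i=\Lambda_i\cap\{t\ge i-1\}$ for $i>m$. Each $U_i$ is at distance at least $i-1$ from $S$.

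By Eq. 5, for small $\kappa$ the following hold outside an event of probability $Ce^{-cm^\alpha}$:

- Both fields are confined at scale $m$.
- For all $i\ge m$, both fields have roughness at most $R_i$ on the unit neighbourhood of $U_i$.
- On the same neighbourhoods, $\|u-v\|_{C^1}\le R_i^{-k^2}$.

Consider a life of either field that meets $[-2m,2m]^D$. Each of its points with $t\ge-m$ lies in some $U_i$. If the point is inner, Lemma 1(a) gives $|J|\ge R_i^{-k}$. Lemma 1(b), applied with $R=R_i^k$, then gives a shadow in the other field.

In particular, the given arc has a shadow in $v$. Suppose the shadow lay on an eternal life. All points of that life are inner, so its entire future would have a shadow in $u$. This would continue the original arc for all later times, contradicting mortality. ∎

### *Cutting a life in two*

For $T_1,T_2\ge0$ and integers $m\ge1$ we claim that
$$n(T_1+T_2+4m+4)\le Cm^{2d\alpha}\,n(T_1)\,n(T_2)+Ce^{-cm^\alpha}.\tag{9}$$

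Put $r=2m+1$. Let $Z\le N$ count the mortal lives that are in $[0,1)^d$ at time $0$ and cover $[-r-1-T_1,\,r+1+T_2]$. The left side of Eq. 9 is $\mathbb EZ$.

Form $u^+$ by resampling the sites with $t\le0$. Form $u^-$ by resampling the sites with $t\ge1$, using separate copies. These two fields are independent, and each has the law of $u$.

By confinement, the lives counted by $Z$ lie in $\Lambda_r$ at times $\pm r$. Apply Lemma 4 to $u^+$ about each lattice point $(x,r)$ of $\Lambda_r$. Apply its reversed form to $u^-$ about each $(x,-r)$. The total exceptional probability is at most $Ce^{-cm^\alpha}$.

Otherwise, each counted life has a mortal shadow in $u^+$ that covers $[r,r+T_2]$. It also has one in $u^-$ that covers $[-r-T_1,-r]$. Let $Z^\pm$ count all mortal lives of $u^\pm$ that cover these intervals and are within distance $1$ of $\Lambda_r$ at time $\pm r$. Distinct lives have distinct shadows, so $Z\le Z^\pm$, and hence $Z\le Z^-Z^+$.

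Now $\mathbb EZ^-\le Cm^{d\alpha}n(T_1)$ and $\mathbb EZ^+\le Cm^{d\alpha}n(T_2)$, and the two counts are independent. The exceptional event is handled by the Cauchy–Schwarz inequality and $\mathbb EN^2<\infty$. This proves Eq. 9.

To iterate, define for integers $r\ge1$
$$h(r)=\min\{T\ge0:\ n(T)\le r^{-2d-1}e^{-r}\}.$$
Let $r=r_1+r_2$ with $r_1\le r_2\le2r_1$. Use Eq. 9 with $T_i=h(r_i)$ and $m=\lceil(2r/c)^{1/\alpha}\rceil$. Its right side is at most $Cr^{-2d-2}e^{-r}+Ce^{-2r}$, which is below $r^{-2d-1}e^{-r}$ for large $r$. After enlarging $C$ to cover small $r$,
$$h(r_1+r_2)\le h(r_1)+h(r_2)+C(r_1+r_2)^{1/\alpha}.\tag{10}$$
Taking $r_1=r_2$ repeatedly gives $h(r)=O(r\log r)$. In particular,
$$n(T)\le Ce^{-\sqrt T}.\tag{11}$$

### *Proof of Theorem 1*

For Eq. 2 we may take $\alpha=1$, since (A) then still holds. Let $M_j$ be the set of fields in which some mortal life has an arc that

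- lies in the cube of radius $2L+2^{-j}$ about the origin, and
- has endpoints at least $L-2^{-j}$ apart.

We check Eq. 7 with $K_0=6K$ and $L$ large.

Suppose $u\in M_1$. By Lemma 3, the arc lasts at least $cL$, except with probability $CL^De^{-cL}$. It then lies in $[-3L,3L]^D$ at an integer time and survives for a further $cL-1$. By Eq. 11,
$$\mathbb P(u\in M_1)\le CL^D\big(e^{-cL}+n(cL-1)\big)\to0\qquad(L\to\infty).$$

Now suppose $u\in M_{j+1}$, and put $m=3jL$. The set $S_j$ lies outside $\Lambda_{2m}$. Resample it in two steps, first the part with $t\le0$ and then the part with $t>0$.

Before each step, trim the arc. Keep the piece between its last visit to the $\rho$-ball about its start and its next visit to the $\rho$-ball about its end. This piece consists of inner points. Lemma 4 applies in the first step, and its reversed form applies in the second.

Except with probability $Ce^{-cjL}$, we obtain an arc of a mortal life of $u^{S_j}$. The distance between its endpoints has dropped by at most $8\rho$, and its cube has grown by at most $2\rho$. For large $L$ we have $8\rho\le2^{-j-1}$ for every $j$, so $u^{S_j}\in M_j$. This verifies Eq. 7.

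Fix such an $L$. Consider a mortal life that meets $Q$ and has large diameter $\ell$. Whenever it meets $Ly+[0,L]^D$, it also leaves $Ly+[-2L,2L]^D$, so $y$ is bad. It therefore yields a path of bad sites from $0$ to distance $c\ell$. By Lemma 2, such a life exists with probability at most $Ce^{-c\ell}$.

The number of lives created in $Q$ has a finite second moment. The Cauchy–Schwarz inequality now gives the diameter bound, and hence Eq. 2.

For Eq. 3 we use a theorem of de Bruijn and Erdős [14]. Suppose $h(r_1+r_2)\le h(r_1)+h(r_2)+f(r_1+r_2)$ whenever $r_1\le r_2\le2r_1$, where $f\ge0$ is nondecreasing and $\sum f(r)/r^2<\infty$. Then $h(r)/r$ has a limit in $[-\infty,\infty)$.

For $\alpha>1$ this applies to Eq. 10, and the limit is nonnegative. Hence $-T^{-1}\log n(T)$ tends to its reciprocal $\theta\in(0,\infty]$. Equation 8 gives
$$\beta P(\tau>T+1)\le n(T),\qquad n(T)-n(2T)\le\beta TP(\tau>T).$$
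These inequalities transfer the limit to $P(\tau>T)$. ∎

### *Proof of Theorem 2*

*Short memory.* Let $\xi_z$ consist of the white noise in $z+Q$ and the variable that generates $Y$ at $z$. On $Q$, each derivative of $X-X^S$ has variance at most $Ce^{-c\,\mathrm{dist}(0,S)^\alpha}$. Sobolev embedding gives (A).

*Roughness.* All local $C^s$ norms of $u$ have all moments. Consider the linear space of 2-jets (values and first two derivatives at a point) of fields of the form $\mathcal Dg$. Given $Y$, the jet of $u$ is a nondegenerate Gaussian vector in this space, with bounded mean, because the spectral density of $X$ is positive.

The set $\Sigma=\{u=J=H=0\}$ of jets has codimension at least $d+2$. Indeed, $J$ is the determinant of a general or general symmetric matrix, so it is irreducible. It does not divide $H$, as the jet of $(x_1^2+t,x_2,\dots,x_d)$ at the origin shows. Neither polynomial involves the value of $u$.

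For $\eta\le1$, the $\eta$-neighbourhood of a real algebraic set of codimension $b$ has volume at most $C\eta^b$ in each unit ball [15]. So the jet at a fixed point is within $\eta$ of $\Sigma$ with probability at most $C\eta^{d+2}$. Take an $\eta$-net of $Q$, and restrict to $\|u\|_{C^3(Q)}\le\eta^{-1/(2d+4)}$. This shows that the jet comes within $\eta$ of $\Sigma$ somewhere in $Q$ with probability at most $C\eta^{1/2}$.

The Hörmander–Łojasiewicz inequality [16] states that a real polynomial $F$ with nonempty zero set $\Sigma$ satisfies $|F(\zeta)|\ge c\,\mathrm{dist}(\zeta,\Sigma)^{b_1}(1+|\zeta|)^{-b_2}$ for some $b_1,b_2>0$. Applied to $|u|^2+J^2+H^2$, it gives $\mathbb E\,\mathcal R(Q)^\mu<\infty$ for some $\mu>0$. The same argument at time $0$, with codimension $d+1$, gives a finite moment of some positive order for the supremum of $1/\max(|u|,|J|)$ over a unit cube.

*Counts.* We use polynomial approximation in the manner of Yomdin [17]. Let $f:\mathbb R^n\to\mathbb R^n$ be either $u(\cdot,0)$ or $(u,J)$. Fix a large order $s$. On a neighbourhood of the unit cube, let $R$ bound $\|f\|_{C^s}$ and the inverse of the Jacobian determinant at the zeros of $f$. We may take $R$ larger than any given constant, and with a finite moment of an order independent of $s$.

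Split the cube into cubes of side $cR^{-(k+1)/(s-1)}\ge1/R$. On the triple of each, the Taylor polynomial of degree $s-1$ is within $R^{-k}$ of $f$ in $C^1$. The proof of Lemma 1(b) applies to $f$, with $k$ enlarged if necessary. It maps the zeros of $f$ in the small cube injectively to nondegenerate zeros of the polynomial. By Bézout's theorem there are at most $s^n$ of these.

The total number of zeros is therefore at most $CR^{n(k+1)/(s-1)}$. For large $s$ this has a finite second moment, which proves (B).

*Lower bounds.* For an integer $n\ge1$, put $x'=x-te_1$, where $e_1$ is the first unit vector. Consider the tube $|x'|\le2$, $-1\le t\le n+1$, and the model field
$$v=(x_1'^{\,2}-\chi(t),\,x_2',\dots,x_d').$$
Here $\chi$ is smooth with $|\chi|\le1$. It equals $1$ on $[0,n]$ and $-1$ outside $(-1,n+1)$, and its derivatives are bounded independently of $n$.

On the tube, $v=\mathcal Dg$ for a function $g$ whose derivatives are bounded independently of $n$:

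- For $\mathcal D=\nabla_x$, take $g=x_1'^{\,3}/3-\chi x_1'+\sum_{i\ge2}x_i'^{\,2}/2$.
- For $\mathcal D=\partial_t$, take $g=\int_x^t[(x-s)^2-\chi(s)]\,ds$.
- For the identity, take $g=v$.

Cut $g$ off just outside the tube, so that $\|g\|_{L^2}^2\le Cn$.

The model is bounded away from zero on the boundary of the tube. It has the nondegenerate arc $x'=e_1$, $0\le t\le n$. By Lemma 1(b), there is $\eta>0$, independent of $n$, such that every field $\eta$-close to $v$ in $C^1$ on the tube has a life that covers $[0,n]$ and is trapped in the tube. This life is created within a bounded distance of the origin, and has $\tau>n$ and $|\lambda|\ge n-6$.

Apply a smooth high-frequency cutoff, independent of $n$, to obtain $g'$ with $\|\mathcal D(g-g')\|_{C^1}\le\eta/2$. Since $\hat q$ has no zeros, $g'=q*\phi$ with $\|\phi\|_{L^2}^2\le Cn$.

Choose $M$ with $\mathbb P(\|\mathcal DX\|_{C^1(Q)}\le M)\ge1/2$. The Gaussian correlation inequality [18] states that symmetric convex sets are positively correlated under a centred Gaussian law. It gives $\|\mathcal DX\|_{C^1}\le M$ on the whole tube with probability at least $2^{-Cn}$.

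By the Cameron–Martin formula, translating this symmetric event by $Ag'$ multiplies its probability by at least $e^{-A^2\|\phi\|^2/2}$. For a large fixed $A$, the translated event makes $u/A$ $\eta$-close to $v$. So the required life exists with probability at least $e^{-Cn}$. ∎

### *Proof of Theorem 3*

Put $a=u_t(0)$ and $b=u_{xx}(0)$. Let $\nu_s\le2$ be the number of lives created at the origin with $\tau\le s$. The weighted Kac–Rice formula [19, Theorem 6.4] for the Gaussian map $(u,u_x)$ gives
$$\beta P(\tau\le s)=p_2\,\mathbb E[\,|ab|\,\nu_s\mid u=u_x=0].\tag{12}$$
That formula extends from bounded continuous weights to measurable ones, because it is an identity between finite measures. With weight $1$ it gives the density of all events. This density equals $\beta$, since each mortal life has two ends and each event joins two lives.

Condition on $u=u_x=0$ at the origin. Let $M=\max(1,\|u\|_{C^3([-1,1]^2)})$. For $|x|\le|b|/M$, Taylor's formula gives
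$$|u(x,0)|\ge|b|x^2/3,\qquad |u_x(x,0)|\ge|bx|/2.$$
Consider a life created at the origin with $\tau\le s\le1$. If it reaches $|x|=|b|/M$, the first inequality gives $|b|^3\le3M^3s$. Otherwise it ends at a point $(x,\tau)$ where $u=u_x=0$. The second inequality then gives $|x|\le2M\tau/|b|$, while expanding $u$ gives $|a|\tau\le M(|x|+\tau)^2/2$. Hence $\nu_s>0$ requires
$$|b|^3\le3M^3s\qquad\text{or}\qquad|a|b^2\le5M^3s.\tag{13}$$
The second case contributes at most $Cs^{3/4}\,\mathbb E[|a|^{1/4}|b|^{-1/2}M^{9/4}]$ to Eq. 12. By Hölder's inequality this is $O(s^{3/4})$, which is negligible.

For the first case, use Gaussian regression to write $u=\tilde u+b\psi$. The field $\tilde u$ is independent of $b$ and is conditioned on $u=u_x=u_{xx}=0$. The function $\psi$ is deterministic and smooth, with $\psi=\psi_x=0$ and $\psi_{xx}=1$ at the origin.

Substitute $b=s^{1/3}y$, which produces the factor $s^{2/3}$ in Eq. 12. For small $s$, the first condition in Eq. 13 implies $|y|\le3\tilde M$, where $\tilde M$ is the analogue of $M$ for $\tilde u$. This provides an integrable bound for dominated convergence.

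Put $\tilde a=\tilde u_t(0)$ and $\tilde c=\tilde u_{xxx}(0)$. Locally uniformly, with all derivatives,
$$s^{-1}u(s^{1/3}x,st)\longrightarrow\tilde at+yx^2/2+\tilde cx^3/6 .$$
The limit has a creation at the origin exactly when $\tilde ay<0$. One of the two lives then ends at $x=-2y/\tilde c$, after a time $2|y|^3/(3|\tilde a|\tilde c^2)$. The other never ends. This is the same cubic mechanism that governs small crest-to-trough heights of a random curve [20].

The limiting zero curve is regular and its events are nondegenerate, so the picture persists for small $s$. Hence $\nu_s$ converges almost everywhere to the indicator of
$$\tilde ay<0,\qquad |y|^3<3|\tilde a|\tilde c^2/2 .$$
On this set the first condition in Eq. 13 eventually holds. The integral of $|\tilde ay|$ over it is $\frac12(3/2)^{2/3}|\tilde a|^{5/3}|\tilde c|^{4/3}$. The conditional density of $b$ at zero is $p_3/p_2$, and Eq. 4 follows. ∎

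## *Summary and Conclusion.*—

We have shown that exponential tails for the lifetime and displacement of special points follow from short memory and genericity alone. This replaces the mean-field closure of Ref. [3] by a proof and removes the restriction to one dimension. It applies equally to extremum points, critical points and defects. For the fields of Theorem 2 the result is unconditional and the exponential order is sharp. A constant killing rate, however, cannot describe all time scales: in one-dimensional Gaussian fields the short lives follow the $s^{2/3}$ law of Eq. 4.

Two limitations remain. First, we have not verified the hypotheses for the deterministic Brusselator or complex Ginzburg–Landau equations, and we know of no proof of short memory in their chaotic regimes. For those equations Theorem 1 is conditional. Second, when $\alpha=1$ we prove exponential bounds but not the existence of the limit in Eq. 3.
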